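\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Corollary \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Distinguishing Boothby-Wang 5-manifolds without contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamilton's theorem that a simply-connected Boothby-Wang contact 5-manifold determines the divisibility of the canonical class of its base, apart from small values. Contact homology is replaced by two dimension counts, which need only compactness and classical transversality. The argument also removes the value three from the list of exceptions.
\end{abstract}

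\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed simply-connected symplectic 4-manifold with $[\omega]$ integral and indivisible. A circle bundle $X$ over $M$ with curvature $\omega$ is a simply-connected 5-manifold, and its horizontal distribution $\xi$ is a contact structure \cite{BW}. Very different 4-manifolds have diffeomorphic total spaces, so one would like to know what $\xi$ remembers about $M$. M.~J.~D.~Hamilton \cite{Ham} showed that it almost determines the divisibility $d(K)$ of the canonical class $K=-c_1(M,\omega)$. The purpose of this article is to prove this directly.

As in \cite{Ham}, \emph{equivalence} of contact structures, or of almost contact structures, is the relation generated by deformations and orientation preserving diffeomorphisms. The divisibility $d(\xi)$ of $c_1(\xi)$ is called the \emph{level} of $\xi$, and the zero class has divisibility zero. Sections \ref{top} and \ref{symp} contain the background. Level zero is treated in Section \ref{zero} and the other levels in Sections \ref{floer} and \ref{nonzero}. The outcome is the following:

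\begin{main}
Let $\xi_1$ and $\xi_2$ be the contact structures of two Boothby-Wang fibrations $X\to(M_1,\omega_1)$ and $X\to(M_2,\omega_2)$ of a closed simply-connected 5-manifold, and let $K_1,K_2$ be the canonical classes of the bases.
\begin{itemize}
\item $\xi_1$ and $\xi_2$ are equivalent as almost contact structures exactly when they have the same level.
\item If they are equivalent as contact structures and the level is zero, then $d(K_1)=d(K_2)$.
\item If they are equivalent as contact structures and the level is non-zero, then $d(K_1)=d(K_2)$ or both numbers are at most $2$.
\end{itemize}
\end{main}

The main result of \cite{Ham} is this statement with $3$ in place of $2$ in the last line. Its proof has three layers: the construction and invariance of contact homology, the Morse-Bott computation of this invariant for circle bundles \cite{EGH,Bou}, and a classification of the resulting graded algebras. In this generality contact homology requires virtual techniques, see J.~Pardon \cite{Par}. For a recent treatment of the Morse-Bott computation on level zero see D.~Xie \cite{Xie}. We use none of these layers. No homology theory is constructed, and no gluing theorem or count of multiple covers occurs.

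The idea is that a contact manifold with two Boothby-Wang fibrations carries two circle actions. The first fibration embeds $X$ as a Lagrangian submanifold whose Maslov indices are multiples of $2d(K_1)$. Every suitable Hamiltonian isotopy of this Lagrangian has a chord of index zero. The second circle action shifts all indices, and for $d(K_1)\geq3$ a chord of index zero can only remain if $d(K_1)$ divides $K_2$. On level zero we instead stretch the neck in a sphere bundle and compute the Chern number of one piece of a fibre.

The ingredients have appeared before. The Lagrangian embedding was used by F.~Ziltener \cite{Zil} to find leafwise fixed points. Shifting Floer indices by a circle action is an idea of P.~Seidel \cite{Sei}, and P.~Uebele \cite{Ueb} has used such shifts for periodic Reeb flows. The moduli space in Section \ref{floer} is of the kind used by Y.-G.~Oh \cite{Oh1}. For the Maslov index of the Reeb loop see \cite{CGP,AS}. Section \ref{zero} is close in spirit to M.~McLean's work on minimal discrepancies \cite{McL}. The statement on almost contact structures is derived from theorems of D.~Barden and H.~Geiges in the same way as in \cite{Ham}. Other criteria for distinguishing circle bundles, based on contact homology, can be found in \cite[Proposition 2.9.4]{EGH} and \cite{BP}.

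\section{Topology of Boothby-Wang fibrations}\label{top}

All (co)homology groups have integer coefficients. By a \emph{Boothby-Wang fibration} we mean a principal $\R/\Z$-bundle $\pi\colon X\to M$, with $X$ and $(M,\omega)$ as in the introduction, together with a connection form $\alpha$ satisfying $d\alpha=\pi^*\omega$. The contact structure is $\xi=\ker\alpha$ and the Reeb flow is the circle action. Replacing $(\alpha,\omega)$ by $(-\alpha,-\omega)$ changes no divisibility and reverses the sign of $\alpha\wedge(d\alpha)^2$. We therefore fix an orientation of $X$ and take all contact forms to be positive.

Since $H^1(M)=H^3(M)=0$ and $\xi\cong\pi^*TM$, the Gysin sequence gives
\begin{equation}\label{gysin}
H^2(X)=H^2(M)/\Z[\omega],\qquad c_1(\xi)=\pi^*c_1(M).
\end{equation}
In particular $d(K)$ divides $d(\xi)$. The same sequence embeds $H_2(X)\cong H^3(X)$ into $H^2(M)$, so $H_2(X)$ is free.

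\begin{prop}\label{almost}
Two almost contact structures on $X$ are equivalent exactly when they have the same level.
\end{prop}

\begin{proof}
Equivalences preserve the level. Conversely, regard the two Chern classes as homomorphisms $H_2(X)\to\Z$. If they have equal divisibility, an automorphism of the free group $H_2(X)$ carries one to the other. It preserves $w_2(X)$, which is the mod $2$ reduction of both. By \cite[Theorem 2.2]{Bar}, every automorphism of $H_2$ of a closed simply-connected 5-manifold that preserves $w_2$ and the torsion linking form is induced by an orientation preserving diffeomorphism. By \cite{Gei}, almost contact structures on such a manifold with equal first Chern class are homotopic.
\end{proof}

\section{The symplectization and holomorphic spheres}\label{symp}

The symplectization of $(X,\xi)$ is $S=(0,\infty)\times X$ with the form $\Omega=d(r\alpha)$. The circle acts freely on $S$ with Hamiltonian $r$. Choose $0<\rho_-<\rho_+$ and collapse the orbits in the boundary of $\{\rho_-\leq r\leq\rho_+\}$. This symplectic cut \cite{Ler} is a closed symplectic 6-manifold $P$, which we call a \emph{compactification} of $S$. It is an $S^2$-bundle over $M$. The boundary components become sections $D_\pm$, on which $\Omega$ restricts to $\rho_\pm\omega$ and whose normal bundles have Chern class $\pm[\omega]$.

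Almost complex structures are always compatible with the given symplectic form. If $j$ is one on $M$, we lift it to the horizontal distribution and add a rotation invariant complex structure on the fibre $S^2$. We call the resulting structure on $P$ \emph{fibred}. It makes $D_\pm$ almost complex and the projection $P\to M$ holomorphic.

Suppose that two fibrations $\pi_i\colon X\to M_i$ define equivalent contact structures. By Gray stability we may assume, after applying a diffeomorphism, that $\alpha_2$ is a positive function times $\alpha_1$. We then say that the fibrations \emph{share} the contact structure $\xi$. In this case there is one symplectization $S$ with two radial functions, related by $r_1\alpha_1=r_2\alpha_2$, and two circle actions.

We use the following facts about holomorphic curves.
\begin{enumerate}
\item[(A)] If $J$ is generic on an open subset $O$ of a closed symplectic $2n$-manifold, the simple $J$-spheres in a class $C$ that meet $O$ form a manifold of dimension $2n-6+2c_1(C)$ \cite[Chapter 3]{MS}. Hence those through a generic point of $O$ have $c_1\geq2$. For a generic $J$ on a 4-manifold, all non-constant spheres have $c_1\geq1$.
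\item[(B)] A connected holomorphic curve that is not contained in a given closed almost complex submanifold of real codimension two meets it in isolated points, each of which counts positively \cite[Proposition 7.1]{CM}.
\item[(C)] A closed symplectic 4-manifold containing a simple holomorphic sphere with $c_1\geq2$ is $\mathbb{CP}^2$, an $S^2$-bundle with symplectic fibres, or a symplectic blow-up of one of these. This is a theorem of D.~McDuff \cite{McD}; see also \cite[Chapter 7]{Wen}.
\end{enumerate}

\begin{lem}\label{nospheres}
If $d(K)\geq3$ and $b_2(M)\geq2$, then for generic $j$ all $j$-holomorphic spheres in $M$ are constant.
\end{lem}

\begin{proof}
By (A), a simple sphere would have $c_1\geq1$ and hence $c_1\geq3$. Since $M\neq\mathbb{CP}^2$, (C) would give an exceptional sphere or a fibre. These have $c_1=1$ and $c_1=2$, contradicting $d(K)\geq3$.
\end{proof}

\section{Contact structures on level zero}\label{zero}

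Consider two fibrations sharing a contact structure with $c_1(\xi)=0$. By \eqref{gysin} there are integers $\Delta_i$ with
\[
c_1(M_i)=\Delta_i[\omega_i],\qquad d(K_i)=|\Delta_i|.
\]
Let $P$ be a compactification for the second fibration, so large that the hypersurface $\Sigma=\{r_1=1\}$ lies between $D_-$ and $D_+$. The symplectic cut of $P$ along $\Sigma$ consists of two closed manifolds $Y_\pm\supset D_\pm$. Each of them contains a copy $D_0$ of $M_1$, whose normal bundle in $Y_\pm$ has Chern class $\mp[\omega_1]$.

\begin{lem}\label{classes}
For $C\in H_2(Y_\pm)$ put $a=C\cdot D_0$ and $b=C\cdot D_\pm$. Then
\[
\Omega(C)=\pm(\rho_\pm b-a),\qquad c_1(C)=(1\mp\Delta_1)a+(1\pm\Delta_2)b.
\]
\end{lem}

\begin{proof}
The classes $[\Omega]$ and $c_1(Y_\pm)$ vanish on the complement of $D_0\cup D_\pm$, which is an open subset of $S$. Hence they are linear combinations of the Poincar\'e duals of $D_0$ and $D_\pm$. We find the coefficients by restricting to these disjoint submanifolds. On $D_0$ the two classes are $[\omega_1]$ and $(\Delta_1\mp1)[\omega_1]$, and on $D_\pm$ they are $\rho_\pm[\omega_2]$ and $(\Delta_2\pm1)[\omega_2]$.
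\end{proof}

\begin{thm}\label{levelzero}
We have $\Delta_1=\Delta_2$.
\end{thm}

\begin{proof}
Choose $J$ on $P$ which near $D_\pm$ is fibred over a generic structure on $M_2$, and which near $\Sigma$ is cylindrical and fibred over $M_1$. A half-infinite cylinder over a Reeb orbit is a punctured disc. So the cylindrical completions of the two halves of $P$ are identified with $Y_\pm\setminus D_0$, and $J$ extends to a compatible structure on $Y_\pm$ which is fibred near $D_0$. Make $J$ generic in a small ball in each half, away from $\Sigma$ and $D_\pm$, and choose generic points $p_\pm$ in these balls.

For a fibred structure on $P$, a stable sphere in the class of the fibre projects to a curve of area zero in $M_2$, so it is a fibre. The fibres have trivial normal bundle and are regular. Hence the Gromov-Witten invariant counting spheres in this class through one point equals $1$. This is the classical invariant of \cite[Section 7.1]{MS}, since every symplectic 6-manifold is semipositive. It follows that for every compatible structure there is a stable sphere in the fibre class through every point.

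Fix a sign, take such spheres through $p_\pm$, and stretch the neck of $J$ along $\Sigma$. By \cite[Theorem 10.3]{BEHWZ}, a subsequence converges to a connected holomorphic building. Its top and bottom levels consist of punctured spheres in $Y_+\setminus D_0$ and $Y_-\setminus D_0$, asymptotic to Reeb orbits. Filling in the punctures gives closed spheres, which meet $D_0$ exactly at the punctures. Each of them therefore has $a\geq0$. In each of the two levels the numbers $b$ add up to $1$, the intersection number of the fibre with $D_+$ and with $D_-$. Let $C$ be the simple sphere underlying a non-constant component through $p_\pm$. By (A) we have $c_1(C)\geq2$.

\emph{Suppose that $\Delta_1\geq1$}, and use $p_+$. By Lemma \ref{classes}, positivity of area forces $b\geq1$ for every non-constant component in $Y_+$. So there is only one, it equals $C$, and $b=1$. It has a puncture, because the building is connected and its bottom level is not empty. Thus $a\geq1$ and
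\[
2\leq c_1(C)\leq(1-\Delta_1)+(1+\Delta_2).
\]
Hence $\Delta_2\geq\Delta_1\geq1$, and exchanging the fibrations gives equality. This proves the theorem if one of the $\Delta_i$ is positive.

\emph{Suppose that $\Delta_1<\Delta_2\leq0$}, and use $p_-$. By (A) there is no non-constant sphere in $D_-\cong M_2$. By (B) all components in $Y_-$ have $b\geq0$, so $C$ has $b\in\{0,1\}$. Positivity of area gives $a\geq1$, and we get the contradiction
\[
2\leq c_1(C)\leq(1+\Delta_1)+(1-\Delta_2)<2.
\]
The case $\Delta_2<\Delta_1\leq0$ is symmetric.
\end{proof}

\section{Hamiltonian chords of index zero}\label{floer}

This section concerns a single fibration $\pi\colon X\to M$. We assume that $M$ has an almost complex structure $j$ without non-constant holomorphic spheres, and we use the following notation:
\begin{enumerate}
\item $P$ is a compactification with $\rho_-<1<\rho_+$, and $W=P\times M$ carries the form $\Omega\oplus(-\omega)$. The structure $J_W$ is the product of a fibred structure over $j$ with $-j$.
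\item $Z=(D_-\cup D_+)\times M$, and $U=W\setminus Z\subset S\times M$.
\item $L=\{((1,x),\pi(x))\mid x\in X\}\subset U$. This is a copy of $X$, and it is Lagrangian because $d\alpha=\pi^*\omega$.
\end{enumerate}

\begin{lem}\label{bubbles}
Every non-constant $J_W$-holomorphic sphere, and every non-constant $J_W$-holomorphic disc with boundary on $L$, has positive intersection number with $Z$.
\end{lem}

\begin{proof}
The curve has two projections to $M$, one $j$-holomorphic and one anti-holomorphic. For a sphere, both are constant. For a disc, they agree on the boundary, so after reflecting the second one they fit together to a $j$-holomorphic sphere. Again both are constant. Hence the curve lies in $F\times\{\mathrm{pt}\}$ for a fibre $F\cong S^2$ of $P$. A sphere covers $F$. A disc has its boundary on the circle $\{r=1\}$ and covers at least one of the two sides. In both cases it meets $Z$, which cuts $F$ transversely and positively in the poles.
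\end{proof}

Let $H\colon[0,1]\times U\to\R$ be a compactly supported Hamiltonian with vector field $V_t$ and flow $\psi_t$, such that $\psi_1(L)$ is transverse to $L$. A \emph{chord} is a trajectory $\psi_t(p)$, $0\leq t\leq1$, with both ends on $L$. A \emph{cap} of a chord is a map $u(s,t)$ on $\R\times[0,1]$ with boundary on $L$, which tends to a point of $L$ as $s\to-\infty$ and to the chord as $s\to+\infty$. Its \emph{index} is the Fredholm index of the linearized Floer operator, with the limit point free to move in $L$. It depends only on the homotopy class of the cap.

\begin{prop}\label{chord}
If $V_0$ has no zero on $L$, then some chord has a cap of index zero which is contained in $U$.
\end{prop}

\begin{proof}
We use Gromov-Floer compactness and generic transversality for Floer's equation in the closed manifold $W$, see \cite{FHS,Oh2}.

\emph{The equation.} Put $E=2\max|H|$. By Gromov compactness, Lemma \ref{bubbles} remains true for curves of area at most $E$ if $J_W$ is replaced by a sufficiently close structure. Choose a family $J_{\tau,t}$, $(\tau,t)\in[0,1]^2$, of such structures, equal to $J_W$ near $Z$ and for $\tau=0$. For a function $\sigma\colon\R\to[0,1]$ consider the finite energy solutions $u\colon\R\times[0,1]\to W$, with boundary on $L$, of
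\begin{equation}\label{eq}
\partial_su+J_{\sigma(s),t}\bigl(\partial_tu-\sigma(s)V_t(u)\bigr)=0.
\end{equation}
They converge to a point of $L$ at an end where $\sigma=0$, and to a chord at an end where $\sigma=1$.

Let $\beta$ be a smooth function which is $0$ for $s\leq0$, is $1$ for $s\geq1$, and has positive derivative in between. For a generic family, all solutions with $\sigma=1$, $\sigma=\beta(s)$ or $\sigma=\beta(-s)$ are regular. (In the last two cases one perturbs $J_{\tau,t}$ near $L$ for $0<\tau<1$. This suffices because, by \eqref{eq} and the hypothesis on $V_0$, the derivative $\partial_su$ cannot vanish identically near a point $(s,0)$ with $\sigma'(s)\neq0$.) Choose $q\in L$ to be a regular value of the evaluation $u\mapsto u(+\infty)$ on the solutions with $\sigma=\beta(-s)$.

For $T\geq0$ put $\sigma_T(s)=\beta(T+s)\beta(T-s)$. The solutions with $\sigma=\sigma_T$ extend to discs. Let $\mathcal{M}_T$ be the set of those which are trivial in $\pi_2(W,L)$ and satisfy $u(+\infty)=q$. Since $\int|\sigma_T'|\leq2$, their energy is at most $E$.

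\emph{There is no bubbling.} A sequence $u_n\in\mathcal{M}_{T_n}$ has a subsequence converging to a chain of solutions of \eqref{eq}, together with holomorphic spheres and discs of area at most $E$. Here we count holomorphic strips breaking off at $s=\pm\infty$ as discs. As $L$ and the chords avoid $Z$, each piece has an intersection number with $Z$, and these numbers add up to zero. The solutions in the chain are holomorphic near $Z$ and not contained in it. By (B) they contribute non-negatively, and zero only if they lie in $U$. Every non-constant sphere or disc contributes positively. Hence there are no bubbles, and the chain lies in $U$.

\emph{Solutions exist for all $T$.} Since $\sigma_0=0$, the set $\mathcal{M}_0$ consists of the constant map $q$, which is regular. For each $T_0$, the union of the $\mathcal{M}_T$ with $0\leq T\leq T_0$ is the zero set of a Fredholm section of index one, and we have just seen that it is compact. If $\mathcal{M}_{T_0}$ were empty, a small perturbation would produce a compact 1-manifold with exactly one boundary point.

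\emph{The limit.} Letting $T\to\infty$, we obtain a chain $u_-,v_1,\dots,v_l,u_+$ in $U$, with $l\geq0$. Here $u_-$ is a cap solving \eqref{eq} with $\sigma=\beta(s)$, the $v_i$ are solutions with $\sigma=1$, and $u_+$ is a solution with $\sigma=\beta(-s)$ and $u_+(+\infty)=q$. The indices add up to that of a null-homotopic disc:
\[
\operatorname{ind}u_-+\sum_i\operatorname{ind}v_i+\operatorname{ind}u_+=\dim L=5.
\]
All terms are non-negative by regularity, and $\operatorname{ind}u_+\geq5$ by the choice of $q$. Therefore $\operatorname{ind}u_-=0$.
\end{proof}

\section{Contact structures on non-zero levels}\label{nonzero}

Let $k\geq1$ be an integer dividing $c_1(\xi)=c_1(S)$, and let $\phi$ be a Hamiltonian circle action on $S$.

\begin{defn}
Span an orbit of $\phi$ by a disc and trivialize $TS$ symplectically over the disc. Along the orbit, $d\phi_t$ defines an element of $\pi_1(\mathrm{Sp}(6,\R))=\Z$. Its residue $m(\phi)\in\Z_k$ is the \emph{Maslov index} of $\phi$.
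\end{defn}

Other choices change the integer by a value of $c_1(S)$, so $m(\phi)$ is well defined. The reversed action has Maslov index $-m(\phi)$.

\begin{lem}\label{reeb}
Let $\phi$ be the circle action of a Boothby-Wang fibration $\pi\colon X\to M$ with contact structure $\xi$. If $m(\phi)=0$, then $k$ divides $K$.
\end{lem}

\begin{proof}
A disc in $X$ spanning a fibre projects to a sphere $A$ in $M$, and $\omega(A)=1$ by Stokes' theorem. We have $TS=\pi^*TM\oplus\mathbb{C}$, and $d\phi_t$ is the identity on both summands. So the loop defining $m(\phi)$ is a clutching function for $TM$ over $A$, and $m(\phi)\equiv\pm c_1(M)(A)\bmod k$. By \eqref{gysin} we can write $c_1(M)=kB+\gamma[\omega]$ with $B\in H^2(M)$ and $\gamma\in\Z$. Evaluating on $A$ shows that $k$ divides $\gamma$.
\end{proof}

\begin{thm}\label{maslov}
Let $X\to M$ be a Boothby-Wang fibration with $k=d(K)\geq3$ and $b_2(M)\geq2$. Then $m(\phi)=0$ in $\Z_k$ for every free Hamiltonian circle action $\phi$ on $S$.
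\end{thm}

\begin{proof}
By Lemma \ref{nospheres} we are in the situation of Section \ref{floer}. Let $\phi$ act on the first factor of $S\times M$, and choose $P$ so large that $U$ contains all $\phi_t(L)$.

Since $L$ is a closed simply-connected 5-manifold, handle trading gives a Morse function $f$ on $L$ without critical points of index $1$ or $4$ \cite[Theorem 8.1]{Mil}. Pull back a small multiple of $f$ to a Weinstein neighbourhood of $L$, and let $\chi_t$ be its Hamiltonian flow. Cutting off the Hamiltonian of $\phi_t\circ\chi_t$ away from the trace of $L$, we get a compactly supported $H$ whose flow equals $\phi_t\circ\chi_t$ near $L$. As $\phi_1=\mathrm{id}$, the image $\psi_1(L)=\chi_1(L)$ is transverse to $L$, and the chords are the orbits $\phi_t(p)$ of the critical points $p$ of $f$. As $\phi$ is free and the multiple is small, $V_0$ has no zero on $L$. By Proposition \ref{chord}, one of these chords has a cap $u$ in $U$ of index zero.

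We compute this index from the path of Lagrangian subspaces $d\phi_t\,d\chi_t(T_pL)$. With fixed endpoints, the path is homotopic to the loop $d\phi_t(T_pL)$ followed by the short path $d\chi_t(T_pL)$. Additivity of the index \cite{RS,Oh2} gives
\[
0=\operatorname{ind}u=\nu+\mu.
\]
Here $\nu$ is the index of the constant cap at $p$ for the flow $\chi_t$. It is the Morse index of $p$ for $f$ or for $-f$, depending on sign conventions, so $\nu\in\{0,2,3,5\}$. The number $\mu$ is the Maslov index, in a trivialization of $u^*TU$, of the loop formed by $d\phi_t(T_pL)$ along the chord and by $TL$ along the rest of the boundary of $u$.

The rest of the boundary is a loop in $L$, so it bounds a disc in $L$, over which $TL$ extends. Attaching this disc to $u$ gives a disc in $S\times M$ spanning the orbit of $p$. In a trivialization over it, $\mu$ is twice the class of $d\phi_t$. Since $k$ divides $c_1(S\times M)$, any other spanning disc gives the same class modulo $k$, and thus $\mu\equiv2m(\phi)\bmod 2k$.

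It follows that $\nu$ is even, hence $\nu\in\{0,2\}$ and $m(\phi)\in\{0,-1\}$. The same argument for the reversed action gives $m(\phi)\in\{0,1\}$. Since $k\geq3$, we conclude that $m(\phi)=0$.
\end{proof}

We can now assemble the result stated in the introduction.

\begin{cor}\label{main}
Let $\xi_1$ and $\xi_2$ be the contact structures of two Boothby-Wang fibrations $X\to(M_1,\omega_1)$ and $X\to(M_2,\omega_2)$ of a closed simply-connected 5-manifold, and let $K_1,K_2$ be the canonical classes of the bases.
\begin{itemize}
\item $\xi_1$ and $\xi_2$ are equivalent as almost contact structures exactly when they have the same level.
\item If they are equivalent as contact structures and the level is zero, then $d(K_1)=d(K_2)$.
\item If they are equivalent as contact structures and the level is non-zero, then $d(K_1)=d(K_2)$ or both numbers are at most $2$.
\end{itemize}
\end{cor}

\begin{proof}
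The first statement is Proposition \ref{almost}. For the others we may assume that the fibrations share their contact structure, and then the second follows from Theorem \ref{levelzero}.

On a non-zero level, \eqref{gysin} shows that $K_i\neq0$ and $b_2(M_i)\geq2$. Suppose that one of the divisibilities, say $k=d(K_1)$, is at least $3$. Apply Theorem \ref{maslov} to the first fibration and to the circle action $\phi$ of the second. We get $m(\phi)=0$, so $d(K_1)$ divides $d(K_2)$ by Lemma \ref{reeb}. In particular $d(K_2)\geq3$, and by symmetry $d(K_2)$ divides $d(K_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Allout, M.~Sa\u{g}lam, \emph{On contact mapping classes of prequantizations}, arXiv:2306.17729.

\bibitem{Bar} D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. 82 (1965), 365--385.

\bibitem{BW} W.~M.~Boothby, H.~C.~Wang, \emph{On contact manifolds}, Ann. of Math. 68 (1958), 721--734.

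\bibitem{Bou} F.~Bourgeois, \emph{A Morse-Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

\bibitem{BP} C.~P.~Boyer, J.~Pati, \emph{On the equivalence problem for toric contact structures on $S^3$-bundles over $S^2$}, arXiv:1204.2209.

\bibitem{CGP} R.~Casals, V.~L.~Ginzburg, F.~Presas, \emph{Higher Maslov indices}, J. Geom. Phys. 115 (2017), 167--177.

\bibitem{CM} K.~Cieliebak, K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov-Witten theory}, J. Symplectic Geom. 5 (2007), 281--356.

\bibitem{EGH} Y.~Eliashberg, A.~Givental, H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal. 2000, Special Volume, Part II, 560--673.

\bibitem{FHS} A.~Floer, H.~Hofer, D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

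\bibitem{Gei} H.~Geiges, \emph{Contact structures on 1-connected 5-manifolds}, Mathematika 38 (1991), 303--311.

\bibitem{Ham} M.~J.~D.~Hamilton, \emph{Inequivalent contact structures on Boothby-Wang 5-manifolds}, arXiv:1001.1953.

\bibitem{Ler} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995), 247--258.

\bibitem{McD} D.~McDuff, \emph{Immersed spheres in symplectic 4-manifolds}, Ann. Inst. Fourier 42 (1992), 369--392.

\bibitem{MS} D.~McDuff, D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{McL} M.~McLean, \emph{Reeb orbits and the minimal discrepancy of an isolated singularity}, Invent. Math. 204 (2016), 505--594.

\bibitem{Mil} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Oh1} Y.-G.~Oh, \emph{Gromov-Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. 4 (1997), 895--905.

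\bibitem{Oh2} Y.-G.~Oh, \emph{Symplectic topology and Floer homology}, Vols. 1 and 2, Cambridge University Press, 2015.

\bibitem{Par} J.~Pardon, \emph{Contact homology and virtual fundamental cycles}, J. Amer. Math. Soc. 32 (2019), 825--919.

\bibitem{RS} J.~Robbin, D.~Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. 27 (1995), 1--33.

\bibitem{Sei} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000), 103--149.

\bibitem{Ueb} P.~Uebele, \emph{Periodic Reeb flows and products in symplectic homology}, arXiv:1512.06208.

\bibitem{Wen} C.~Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\bibitem{Xie} D.~Xie, \emph{Linearized contact homology and closed Reeb orbits on prequantization bundles}, arXiv:2611.13119.

\bibitem{Zil} F.~Ziltener, \emph{Coisotropic submanifolds, leafwise fixed points, and presymplectic embeddings}, arXiv:0811.3715.

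\end{thebibliography}

\end{document}
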